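\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}

\begin{document}

\title[Delta-convex quadratic forms and UMD-operators]
{Delta-convex quadratic forms and UMD-operators:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalton, Konyagin and Vesel\'y proved that a continuous quadratic form
$\langle Tx,x\rangle$ on a Banach space, with $T$ symmetric, is: (a) a
difference of two nonnegative continuous quadratic forms exactly when $T$
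factors through a Hilbert space; (b) a difference of two continuous convex
functions exactly when $T$ is a UMD-operator. We give a short self-contained
proof. The stopping times and the maximal inequality used for (b) are replaced
by one formula, which makes a convex decomposition homogeneous. The theorem on
predictable signs is not needed either.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $X$ is a real Banach space with closed unit ball $B_X$, and
operators are linear and bounded. Every continuous quadratic form $q$ on $X$
can be written as $q(x)=\langle Tx,x\rangle$ for exactly one operator
$T\colon X\to X^*$ that is {\em symmetric}, in the sense that
$\langle Tx,y\rangle=\langle Ty,x\rangle$. This operator is said to {\em
generate} $q$. Our subject is the following two-part theorem of Kalton,
Konyagin and Vesel\'y \cite{KKV}.

\begin{enumerate}
\item[(a)] {\em The form $q$ is {\em delta-semidefinite} (a difference of two
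nonnegative continuous quadratic forms) if and only if $T$ factors through a
Hilbert space.}
\item[(b)] {\em The form $q$ is {\em delta-convex} (a difference of two
continuous convex functions) if and only if $T$ is a UMD-operator.}
\end{enumerate}

We prove both parts in full generality. No result of \cite{KKV} and no theorem
about martingales is assumed. We quote only three textbook properties of convex
functions (Fact~\ref{F:convex}).

Section~\ref{S:one} deals with the easy part (a). The route is that of
\cite{KKV}, shortened by a polarization inequality which also serves for (b).

Section~\ref{S:two} deals with (b). In \cite{KKV}, each of its two implications
rests on a substantial probabilistic step, and we remove both steps. The first
arises because the convex functions in a decomposition of $q$ are known to be
bounded only near the origin. This gives an estimate in terms of the
$L_\infty$-norm of a martingale, which \cite[Lemma~2.6]{KKV} upgrades to an
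$L_2$-estimate by a sequence of stopping times, a summation over level sets and
Doob's inequality. We instead write down a second decomposition of $q$, of
quadratic growth (Lemma~\ref{L:hom}). The $L_2$-estimate is then a telescoping
sum. The second step is a theorem of Wenzel \cite{W}, by which the constant
signs in the definition of a UMD-operator may be replaced by predictable ones.
We use only the two alternating sequences of signs. They define two extremal
functions, and a martingale step of length zero shows that these coincide.

The telescoping and polarization arguments come from \cite{KKV}. So does the use
of an infimum over martingales to decompose $q$, which is an instance of
Burkholder's method \cite{B81}. The idea that idle steps reduce general signs to
alternating ones is also known; see \cite[Section~2]{B84} and \cite{W}. An
account of (b) for the duality form on $X\oplus X^*$ is given in Pisier's book
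\cite{P} (cited here from memory). What appears to be new is the supremum of
dilates \eqref{E:sup}, and with it a proof of (b) free of extrapolation. This
formula has two relatives. One is Hartman's gluing of convex functions by maxima
\cite{H}, used in infinite dimensions in \cite{KM,VZ}. The other is the
construction of special functions for $L_p$-inequalities by integrating dilates
of simpler ones (see \cite{O}).

Section~\ref{S:three}, which is not needed for (a) or (b), records some
by-products of the proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Delta-semidefinite forms}\label{S:one}

If the symmetric operator $T$ generates $q$, then
\begin{equation}\label{E:polar}
q(x+y)-q(x-y)=4\langle Tx,y\rangle\qquad(x,y\in X).
\end{equation}

\begin{lemma}\label{L:polar}
Let the symmetric operator $T\colon X\to X^*$ generate $q$. If $N$ is a seminorm
on $X$ and $|q|\le CN^2$ for some $C>0$, then
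$|\langle Tx,y\rangle|\le 2C\,N(x)N(y)$ for all $x,y\in X$.
\end{lemma}

\begin{proof}
If $N(x),N(y)\le1$, then $|q(x\pm y)|\le4C$, so $|\langle Tx,y\rangle|\le2C$ by
\eqref{E:polar}. In general, apply this to $x/a$ and $y/b$, and let
$a\downarrow N(x)$, $b\downarrow N(y)$.
\end{proof}

\begin{theorem}[{\cite[Theorem~1.2]{KKV}}]\label{T:a}
For a symmetric operator $T\colon X\to X^*$ and the form $q$ it generates, the
following are equivalent:
\begin{enumerate}
\item[(i)] $q$ is delta-semidefinite;
\item[(ii)] $|q|\le p$ for some continuous quadratic form $p$;
\item[(iii)] $T=BA$ for some Hilbert space $H$ and operators $A\colon X\to H$,
$B\colon H\to X^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. If $q=p_1-p_2$ with $p_1,p_2\ge0$, take $p=p_1+p_2$.

\smallskip\noindent
$(ii)\Rightarrow(iii)$. As $p\ge0$, the function $N=\sqrt p$ is the seminorm of
a semi-inner product, and $N\le c\|\cdot\|$ for some $c$. Let $H$ be the Hilbert
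space obtained by completing $X/N^{-1}(0)$ under $N$, and let $A\colon X\to H$
be the canonical map. Lemma~\ref{L:polar} gives $\|Tx\|\le2c\|Ax\|_H$. Hence
$Ax\mapsto Tx$ is well defined and extends to an operator $B\colon H\to X^*$.

\smallskip\noindent
$(iii)\Rightarrow(i)$. Let $D\colon X\to H$ be the restriction of $B^*$ to $X$.
Then
\[
4q(x)=4(Ax,Dx)_H=\|Ax+Dx\|_H^2-\|Ax-Dx\|_H^2. \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Delta-convex forms}\label{S:two}

For $\phi\colon X\to\R$, write
$\Delta^2\phi(x,h)=\phi(x+h)+\phi(x-h)-2\phi(x)$. This quantity is nonnegative
when $\phi$ is convex, and a quadratic form $q$ satisfies
\begin{equation}\label{E:second}
\Delta^2q(x,h)=2q(h).
\end{equation}
The following facts are classical. See \cite[Section~1]{VZ} for (a) and (b), and
\cite[p.~215]{RV} for (c).

\begin{fact}\label{F:convex}\
\begin{enumerate}
\item[(a)] A continuous convex function on an open convex subset of $X$ is
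locally Lipschitz.
\item[(b)] A convex $1$-Lipschitz function $u$ on $B_X$ has a convex
$1$-Lipschitz extension to $X$, namely
$x\mapsto\inf\{u(y)+\|x-y\|:y\in B_X\}$.
\item[(c)] A locally bounded function $\phi\colon X\to\R$ with
$\Delta^2\phi\ge0$ is continuous and convex.
\end{enumerate}
\end{fact}

The next lemma is the main point of the paper.

\begin{lemma}\label{L:hom}
If a continuous quadratic form $q$ on $X$ is delta-convex, then $q=w_1-w_2$,
where $w_1,w_2$ are convex and $0\le w_i\le K\|\cdot\|^2$ for some constant $K$.
\end{lemma}

\begin{proof}
Write $q=u_1-u_2$ with $u_i$ continuous and convex, and $u_1(0)=u_2(0)=0$. Both
functions are Lipschitz on some ball $rB_X$. Since $q(x)=r^{-2}q(rx)$, we may
replace $u_i(x)$ by $r^{-2}u_i(rx)$ and assume that $r=1$. After multiplying
$q,u_1,u_2$ by a positive constant, we may assume that $u_1,u_2$ are
$1$-Lipschitz on $B_X$. Extend $u_i|_{B_X}$ to $X$ by Fact~\ref{F:convex}(b),
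and add $7\|\cdot\|$. This gives convex functions $v_1,v_2$ on $X$ with
\[
6\|\cdot\|\le v_i\le8\|\cdot\|\quad\text{on }X,\qquad
v_1-v_2=q\quad\text{on }B_X.
\]
Define
\begin{equation}\label{E:sup}
w_i(x)=\sup_{t>0}\frac{v_i(tx)-1}{t^2}\qquad(x\in X).
\end{equation}
As a supremum of convex functions, $w_i$ is convex. Moreover $w_i(0)=0$, and
$w_i(sx)=s^2w_i(x)$ for $s>0$. It is therefore enough to check the remaining
claims when $\|x\|=1$.

For such $x$, the quotient in \eqref{E:sup} lies between $(6t-1)/t^2$ and
$(8t-1)/t^2$. So it is at most $16$ for every $t$, at least $8$ for $t=\frac12$,
and less than $8$ for $t>1$. Thus $8\le w_i(x)\le16$, and both suprema may be
restricted to $0<t\le1$. For these $t$ we have $tx\in B_X$, so the quotient for
$i=1$ minus the quotient for $i=2$ equals $q(tx)/t^2=q(x)$. Hence
$w_1(x)-w_2(x)=q(x)$.
\end{proof}

We turn to martingales. Let $\Gamma=\{-1,1\}$, and let $\E$ denote the average
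over $\Gamma^n$, where $n\ge0$ and $\Gamma^0$ is a single point. Given
$f\colon\Gamma^n\to X$, put $\|f\|_2=(\E\|f\|^2)^{1/2}$, and let $f_k$ be the
function on $\Gamma^n$ obtained by averaging $f$ over the coordinates
$\omega_{k+1},\dots,\omega_n$. Thus $f_0=\E f$ and $f_n=f$. The sequences
$(f_0,\dots,f_n)$ arising in this way are the {\em Walsh--Paley martingales}.
Their differences are $df_k=f_k-f_{k-1}$.

\begin{definition}
An operator $T\colon X\to Y$ between Banach spaces is a {\em UMD-operator} if,
for some constant $C$,
\[
\Bigl\|\sum_{k=1}^n\epsilon_k\,Tdf_k\Bigr\|_2\le C\|f\|_2
\qquad\text{for all }n,\ \epsilon\in\Gamma^n,\ f\colon\Gamma^n\to X.
\]
\end{definition}

The difference $df_k$ depends only on $\omega_1,\dots,\omega_k$. Changing the
sign of $\omega_k$ changes the sign of $df_k$ and leaves $f_{k-1}$ unchanged.
Consequently, for all $\phi\colon X\to\R$, $f,g\colon\Gamma^n\to X$ and
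operators $T\colon X\to X^*$,
\begin{align}
\tfrac12\,\E\,\Delta^2\phi(f_{k-1},df_k)&=\E\phi(f_k)-\E\phi(f_{k-1}),
\label{E:step}\\
\E\langle Tdf_k,g\rangle=\E\langle Tdf_k,g_k\rangle
&=\E\langle Tdf_k,dg_k\rangle.\label{E:orth}
\end{align}
Indeed, $f_{k-1}-df_k$ has the same distribution as $f_{k-1}+df_k=f_k$, and
$\langle Tdf_k,g_{k-1}\rangle$ is odd in $\omega_k$.

\begin{theorem}[{cf.\ \cite[Theorem~2.12]{KKV}}]\label{T:b}
For a symmetric operator $T\colon X\to X^*$ and the form $q$ it generates, the
following are equivalent:
\begin{enumerate}
\item[(i)] $q$ is delta-convex;
\item[(ii)] there is $C>0$ such that, for all $n$, $\epsilon\in\Gamma^n$ and
$f\colon\Gamma^n\to X$,
\[
\Bigl|\sum_{k=1}^n\epsilon_k\,\E q(df_k)\Bigr|\le C\|f\|_2^2\,;
\]
\item[(iii)] $T$ is a UMD-operator.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. Take $w_1,w_2$ from Lemma~\ref{L:hom} and put $w=w_1+w_2$.
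By \eqref{E:second} and convexity,
\[
2|q(h)|=|\Delta^2w_1(x,h)-\Delta^2w_2(x,h)|\le\Delta^2w(x,h).
\]
Put $x=f_{k-1}$ and $h=df_k$, and sum \eqref{E:step} over $k$ to get
\begin{equation}\label{E:abs}
\sum_{k=1}^n\E|q(df_k)|\le\E w(f)-w(\E f)\le2K\|f\|_2^2.
\end{equation}

\smallskip\noindent
$(ii)\Rightarrow(i)$. For $\sigma=\pm1$, $f\colon\Gamma^n\to X$ and $x\in X$,
set
\[
J_\sigma(f)=C\|f\|_2^2+\sigma\sum_{k=1}^n(-1)^{k-1}\,\E q(df_k),\qquad
\psi_\sigma(x)=\inf_{\E f=x}J_\sigma(f),
\]
where $n$ also varies in the infimum. We have $\psi_\sigma\ge0$ by (ii), and
constant functions show that $\psi_\sigma(x)\le C\|x\|^2$.

Let $x,h\in X$, and let $g^+,g^-$ be functions with $\E g^\pm=x\pm h$. Appending
unused coordinates only appends zero differences, and does not affect $J_1$ or
$J_{-1}$. So we may assume that $g^+$ and $g^-$ are defined on the same
$\Gamma^n$. Define $f$ on $\Gamma\times\Gamma^n$ by
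$f(\pm1,\omega)=g^\pm(\omega)$. Then
\[
\E f=x,\qquad df_1(\pm1,\omega)=\pm h,\qquad
df_{k+1}(\pm1,\omega)=dg^\pm_k(\omega)\quad(1\le k\le n).
\]
The shift of the index reverses the alternating signs, so
\[
J_\sigma(f)=\sigma q(h)+\tfrac12J_{-\sigma}(g^+)+\tfrac12J_{-\sigma}(g^-).
\]
Taking the infimum over $g^+$ and $g^-$, we obtain
\begin{equation}\label{E:main}
\psi_\sigma(x)\le\sigma q(h)+\tfrac12\psi_{-\sigma}(x+h)
+\tfrac12\psi_{-\sigma}(x-h).
\end{equation}
For $h=0$ this reads $\psi_\sigma\le\psi_{-\sigma}$, for both values of
$\sigma$. Hence $\psi_1$ and $\psi_{-1}$ are the same function $\psi$. By
\eqref{E:second}, inequality \eqref{E:main} now says that
$\Delta^2(\psi\pm q)\ge0$. The functions $\psi\pm q$ are locally bounded, hence
continuous and convex by Fact~\ref{F:convex}(c). Finally,
$q=\frac12(\psi+q)-\frac12(\psi-q)$.

\smallskip\noindent
$(ii)\Leftrightarrow(iii)$. Fix $n$ and $\epsilon\in\Gamma^n$. Since $\Gamma^n$
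is finite, the dual of $Z=L_2(\Gamma^n,X)$ is isometrically $L_2(\Gamma^n,X^*)$
under the pairing $\E\langle\cdot,\cdot\rangle$. Define
$T_\epsilon\colon Z\to Z^*$ by $T_\epsilon f=\sum_k\epsilon_kTdf_k$. By
\eqref{E:orth},
\[
\E\langle T_\epsilon f,g\rangle
=\sum_{k=1}^n\E\,\epsilon_k\langle Tdf_k,dg_k\rangle .
\]
So $T_\epsilon$ is symmetric and generates the form
$q_\epsilon(f)=\sum_k\E\,\epsilon_kq(df_k)$ which appears in (ii). Condition
(iii) says that the norms $\|T_\epsilon\|$ are bounded uniformly in $n$ and
$\epsilon$. If $\|T_\epsilon\|\le C$, then $|q_\epsilon|\le C\|\cdot\|_2^2$.
Conversely, if $|q_\epsilon|\le C\|\cdot\|_2^2$, then $\|T_\epsilon\|\le2C$ by
Lemma~\ref{L:polar}, applied on $Z$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Further results and remarks}\label{S:three}

The proof of Lemma~\ref{L:hom} used only the homogeneity of $q$ and a
decomposition near the origin. It works for every degree $p>1$. We call $\phi$
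{\em positively $p$-homogeneous} if $\phi(tx)=t^p\phi(x)$ for all $t\ge0$ and
$x\in X$.

\begin{proposition}\label{P:p}
Let $p>1$, and let $\phi\colon X\to\R$ be positively $p$-homogeneous and
delta-convex on some open ball centered at $0$. Then $\phi=w_1-w_2$ on $X$,
where $w_1,w_2$ are continuous, convex and positively $p$-homogeneous, and
$a\|\cdot\|^p\le w_i\le b\|\cdot\|^p$ for some $a,b>0$.
\end{proposition}

\begin{proof}
Since $p>1$, there is $M>3$ with $2^{p-1}(M-3)\ge M+1$. Repeat the proof of
Lemma~\ref{L:hom} with the exponent $p$ in place of $2$, adding $M\|\cdot\|$ in
place of $7\|\cdot\|$. Then $(M-1)\|\cdot\|\le v_i\le(M+1)\|\cdot\|$.

Let $\|x\|=1$. The quotient $(v_i(tx)-1)/t^p$ is nonpositive for $t\le1/(M+1)$
and is always less than $(M+1)t^{1-p}$. So it is at most $(M+1)^p$ for every
$t$, and less than $M+1$ for $t>1$. At $t=\frac12$ it is at least
$2^{p-1}(M-3)\ge M+1$. Thus $M+1\le w_i(x)\le(M+1)^p$, the suprema may again be
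restricted to $t\le1$, and $w_1-w_2=\phi$ as before. Continuity follows from
Fact~\ref{F:convex}(c).
\end{proof}

For $p>1$, this contains both Corollary~2.7 and Proposition~2.15 of \cite{KKV}.
The former is obtained there from the stopping-time argument, and the latter
from a theorem of Kopeck\'a and Mal\'y \cite{KM}. For $p=2$ we get the following
reformulation of Theorem~\ref{T:b}.

\begin{corollary}
A symmetric operator $T\colon X\to X^*$ is a UMD-operator if and only if there
are equivalent norms $|\cdot|_1$ and $|\cdot|_2$ on $X$ such that
$\langle Tx,x\rangle=|x|_1^2-|x|_2^2$ for all $x\in X$.
\end{corollary}

\begin{proof}
The square of an equivalent norm is continuous and convex, so the condition is
sufficient by Theorem~\ref{T:b}. Conversely, let $T$ be a UMD-operator. Then its
form $q$ is delta-convex, and we may take $w_1,w_2$ from Proposition~\ref{P:p}.
Put $|x|_i=\bigl(\frac12w_i(x)+\frac12w_i(-x)\bigr)^{1/2}$. This function is
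absolutely homogeneous and comparable to $\|\cdot\|$, and the set
$\{x:|x|_i\le1\}$ is convex. Hence it is an equivalent norm. Since $q$ is even,
$q=|\cdot|_1^2-|\cdot|_2^2$.
\end{proof}

\begin{remark}
For symmetric operators, the statement about predictable signs that \cite{KKV}
takes from \cite{W} is now a consequence of the proof. Let $T$ be a symmetric
UMD-operator, and let each sign $\epsilon_k$ depend on
$\omega_1,\dots,\omega_{k-1}$. Then \eqref{E:orth} remains true with
$\epsilon_k\,df_k$ in place of $df_k$, so $T_\epsilon$ is still symmetric and
generates $q_\epsilon$. By \eqref{E:abs} and Lemma~\ref{L:polar},
$\|T_\epsilon\|\le4K$.
\end{remark}

\end{document}
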